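\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\title{A counting proof that disjoint rotation maps\\ do not occur in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

\begin{abstract}
Novak proved that a disjoint rotation map and a second interval exchange transformation never generate a free group of rank two. We give a short proof with no case distinctions. A well-known commutator is supported near a finite set, the pigeonhole principle provides a word that acts trivially near that set, and the two commute.
\end{abstract}

\section{Introduction}

A bijection of $[0,1)$ is an \emph{interval exchange transformation} (IET) if it is a translation on each piece of some finite partition of $[0,1)$ into intervals of the form $[a,b)$. These maps form a group $\mathcal{E}$, and much of the work on its subgroups is motivated by an open question of Katok.

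\begin{question}
Can two interval exchanges generate a copy of the rank two free group $F_2$?
\end{question}

Dahmani, Fujiwara and Guirardel {\bf\cite{DFG13}} showed that a topologically generic pair does not, under a condition on the permutations, and Gou\"ezel {\bf\cite{Gouezel26}} showed that almost every pair does not. An earlier result, due to Novak {\bf\cite{Novak12}}, concerns \emph{disjoint rotation maps}. Such a map preserves each of finitely many intervals that partition $[0,1)$, and rotates each of them by its own angle, which may be irrational, rational or zero. The purpose of this note is to give a simpler proof of Novak's theorem.

\begin{theorem}[Novak] \label{main theorem}
If $r, g \in \mathcal{E}$ and some conjugate of $r$ in $\mathcal{E}$ is a disjoint rotation map, then $\langle r, g \rangle \not\cong F_2$.
\end{theorem}

The proofs in {\bf\cite{Novak12}} and in Section 3 of {\bf\cite{DFG13}} have two steps. The first produces a commutator $h$ supported in a small neighborhood of a finite set $P$. The second conjugates $h$ in order to move its support off itself. For one irrational rotation of the whole interval the second step is easy, and Lemma 1.3 of {\bf\cite{Gouezel26}} sketches that special case in a few lines. In general it is the harder step, because $r$ may fix part of the support of $h$. Novak first passes to an iterate whose periodic points are all fixed, and displaces the part of the support that this iterate moves. He then shows, by following points through eight cases, that a further commutator has order dividing six.

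We keep the first step and dispense with the second. Instead of an element that moves $P$, we use one that \emph{fixes} a neighborhood of $P$. It exists because there are exponentially many words of a given length, but only polynomially many ways for them to act near $P$. This count applies to any two IETs, so the proof makes no use of irrationality and never distinguishes between the fixed, periodic and infinite orbits of $r$. The resulting relation is a single commutation, whose nontriviality can be read off from the first letter of each side.

Both ingredients have precedents. Lemma \ref{support lemma} below is a version of Lemma 2.1 of {\bf\cite{Novak12}} and Proposition 3.1 of {\bf\cite{DFG13}}, and is reproved here. The count in Proposition \ref{counting prop} is the one behind the polynomial growth of orbits of IET groups. That property is used to exclude infinite Kazhdan groups in {\bf\cite{DFG13}}, following an observation of Witte Morris, and to exclude certain wreath products in {\bf\cite{DFG20}}. The contribution of this note is to use the count in place of the displacement argument, which I have not seen done elsewhere.

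\section{Proof of Theorem \ref{main theorem}}

\subsection{Notation}

Conjugating both $r$ and $g$, we may assume that $r$ is a disjoint rotation map. This means that there are a partition of $[0,1)$ into half-open intervals $I_1, \ldots, I_n$, of lengths $\lambda_1, \ldots, \lambda_n$, and real numbers $\alpha_1, \ldots, \alpha_n$ such that
\[ r(x) \in I_j \quad \text{and} \quad r(x) \equiv x + \lambda_j \alpha_j \pmod{\lambda_j} \qquad \text{for all } x \in I_j. \]

A word in $r^{\pm 1}, g^{\pm 1}$ also denotes the corresponding IET, with the rightmost letter acting first. The letters $r, g$ are \emph{positive} and the letters $r^{-1}, g^{-1}$ are \emph{negative}. Any two generators of $F_2$ form a free basis ({\bf\cite{LyndonSchupp77}}, Proposition I.2.7), so it suffices to find two distinct reduced words that define the same map.

Cut $[0,1)$ into finitely many half-open intervals $J$, each of which lies in some $I_i$ and is translated by $g^{-1}$ into some $I_j$. Let $P \subset [0,1]$ be the set of their endpoints, and put
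\[ X_\epsilon = \{ x \in [0,1) : \operatorname{dist}(x, P) < \epsilon \}. \]

\subsection{A relation between $r$ and $g$}

We construct one word that acts trivially outside $X_\epsilon$ and another that acts trivially inside it.

\begin{lemma} \label{support lemma}
For every $\epsilon > 0$ there is an integer $M \geq 1$ such that
\[ h = r^M g\, r^M g^{-1} r^{-M} g\, r^{-M} g^{-1} \]
fixes every point outside $X_\epsilon$.
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, there is $M \geq 1$ such that all the numbers $M\alpha_j$ are at distance less than $\epsilon/2$ from $\mathbb{Z}$. Then $s = r^M$ rotates each $I_j$ by an amount $\theta_j$ with $|\theta_j| < \epsilon/2$; that is, $s(z) = z + \theta_j$ whenever $z$ and $z + \theta_j$ both lie in $I_j$. Put $t = gsg^{-1}$, so that $h = (st)(ts)^{-1}$.

Let $x \notin X_\epsilon$, and let $J$ be the piece containing $x$, with $J \subset I_i$ and $g^{-1}(J) \subset I_j$. Since $g^{-1}$ is a translation on $J$, we have
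\[ s(z) = z + \theta_i \ \text{ if } z,\, z + \theta_i \in J, \qquad t(z) = z + \theta_j \ \text{ if } z,\, z + \theta_j \in J. \]
The points $x - \theta_i$, $x - \theta_j$ and $y = x - \theta_i - \theta_j$ all lie in $(x - \epsilon, x + \epsilon) \subset J$. Hence $st(y) = x = ts(y)$, and so $h(x) = x$.
\end{proof}

\begin{proposition} \label{counting prop}
There are $\epsilon > 0$ and nonempty words $v, w$ in positive letters, with different first letters, such that $v$ and $w$ agree on $X_\epsilon$.
\end{proposition}

\begin{proof}
Let $D$ be the finite set of all the numbers $r(x) - x$ and $g(x) - x$ for $x \in [0,1)$. Consider the $2^L$ words of length $L$ in positive letters. Such a word moves each point by a sum of $L$ elements of $D$. This sum depends only on how often each element occurs, so it has at most $(L+1)^{|D|}$ possible values.

For small $\epsilon > 0$, each of these words is a translation on each of the intervals $[p, p + \epsilon)$, for $p \in P \setminus \{1\}$, and $(p - \epsilon, p)$, for $p \in P \setminus \{0\}$. There are fewer than $2|P|$ such intervals and their union is $X_\epsilon$. So the words have at most $(L+1)^{2|P||D|}$ different restrictions to $X_\epsilon$. For large $L$ this is less than $2^L$, and two distinct words of length $L$ agree on $X_\epsilon$. Cancelling their longest common prefix leaves $v$ and $w$.
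\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Take $\epsilon, v, w$ from Proposition \ref{counting prop}, and then take $h$ from Lemma \ref{support lemma} for this $\epsilon$. The bijection $u = v^{-1}w$ fixes every point of $X_\epsilon$, and $h$ fixes every other point. Therefore
\[ uh = hu. \]
The word $u$ is reduced, because $v$ and $w$ have different first letters. It begins with a negative letter and ends with a positive one. The word $h$ is reduced, begins with a positive letter and ends with a negative one. Thus $uh$ and $hu$ are both reduced as written, and they are distinct because their first letters have opposite signs.
\end{proof}

\end{document}
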